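\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\pw}{\mathcal P(\omega)}
\newcommand{\pwf}{\mathcal P(\omega)/\mathrm{Fin}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cont}{\mathfrak c}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\begin{document}

\title[Simplicity in Cohen models]{Simplicity of the automorphism group of $\mathcal P(\omega)/\mathrm{Fin}$ with large continuum}
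\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E35, 06E05, 20E32, 54D40}
\keywords{automorphism group of $\mathcal P(\omega)/\mathrm{Fin}$, simple groups, Cohen forcing, reduced powers}

\begin{abstract}
We prove that the automorphism group of $\pwf$ is simple after at least $\cont^{++}$ Cohen reals are added to an arbitrary model of $\ZFC$. Together with a 1992 theorem of Fuchino on $\aleph_2$ Cohen reals, this shows that the group is simple in every Cohen extension of a model of $\CH$. In particular, its simplicity places no bound on the continuum.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Aut$ denote the automorphism group of the Boolean algebra $\pwf$, or equivalently the homeomorphism group of $\beta\w\setminus\w$. We take up the problem of whether $\Aut$ can be simple when $\cont>\aleph_2$, and in particular whether it is simple after $\aleph_3$ or more Cohen reals are added to a model of $\CH$. Both answers are positive. In fact, adding enough Cohen reals makes $\Aut$ simple over any ground model.

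\begin{maintheorem}
Let $\kappa$ be an infinite cardinal, and let $V[G]$ be obtained from $V$ by adding $\kappa$ Cohen reals.
\begin{enumerate}
\item If $\kappa\geq\cont^{++}$ in $V$, then $\Aut$ is simple in $V[G]$. Moreover, if $\theta\in\Aut$ is not the identity, then every member of $\Aut$ is a product of at most eight conjugates of $\theta$ and $\theta^{-1}$.
\item If $V\models\CH$, then $\Aut$ is simple in $V[G]$, whatever the value of $\kappa$.
\end{enumerate}
\end{maintheorem}

Thus every model of $\ZFC$ has a ccc extension in which $\Aut$ is simple. Starting from $\mathsf{GCH}$, the continuum of the extension can be any cardinal of uncountable cofinality.

Simplicity of $\Aut$ is independent of $\ZFC$. Van Douwen \cite{vD} observed that the trivial automorphisms, those induced by bijections between cofinite subsets of $\w$, form a group with an index homomorphism onto $\mathbb Z$. Hence $\Aut$ is not simple in Shelah's model \cite{Shelah} where all automorphisms are trivial, nor in Dow's model \cite{Dow} of the same statement with $\cont>\aleph_2$. On the other hand, $\Aut$ is simple under $\CH$, and Fuchino proved that it remains simple after $\aleph_2$ Cohen reals are added to a model of $\CH$; see \cite{Fuchino}. These results are the cases $\kappa\leq\aleph_2$ of part $(2)$, and the other cases follow from part $(1)$. To our knowledge, $\cont\leq\aleph_2$ in all previously known models where $\Aut$ is simple.

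There is a reason for this bound. Recursive constructions of automorphisms in the $\aleph_2$-Cohen model, such as that of Shelah and Stepr\={a}ns \cite{SS}, add countably many generators at a time and arrange that each new element has a countably generated cut over the part already built. The abstract form of this arrangement is a tight $\sigma$-filtration, and Geschke \cite{Geschke} showed that $\pw$ has no such filtration when $\cont\geq\aleph_3$.

We use instead the method of Anderson \cite{Anderson}, who proved that the homeomorphism group of the Cantor set is simple. Its essential requirement is that every automorphism $\phi$ be absorbed by another one: there should be some $\psi$ that is conjugate to $\phi\times\psi$. On the Cantor set, one obtains $\psi$ by repeating $\phi$ on a sequence of clopen sets converging to a point. There is no such sequence in $\beta\w\setminus\w$, and by van Douwen's result no substitute is available in $\ZFC$. We find a substitute in Cohen extensions. Let $\D=\pw^\w/\mathrm{Fin}$ be the reduced power of $\pw$. We show that
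\begin{itemize}
\item[$\circ$] after one Cohen real is added, $\D$ is isomorphic to $\pwf$;
\item[$\circ$] after at least $\cont^{++}$ Cohen reals are added, every $\phi\in\Aut$ lifts to an automorphism $\psi$ of $\D$ that commutes with the shift of $\pw$.
\end{itemize}
Such a lift absorbs $\phi$.

Most of the work goes into the second item. Like the construction in \cite{SS}, it involves intermediate models that are invariant under the automorphism, and Cohen reals generic over them. When there are at least $\cont^{++}$ Cohen reals, we can find two invariant models neither of which contains the other. Pairs of this sort are also behind the obstruction in \cite{Geschke}. Here they work in our favor: an automorphism preserving both models induces a canonical lift on their intersection, and these partial lifts fit together.

Section 2 contains the facts about $\D$ that do not involve an automorphism. In Section 3 we construct the lifts and deduce the main theorem. The proof of part $(1)$ uses only standard facts about Cohen forcing.

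\section{The reduced power after Cohen forcing}

For $S\sub\kappa$, let $\PP_S$ be the poset of finite partial functions $S\times\w\to\w$. Let $G$ be $\PP_\kappa$-generic over $V$, let $c_\alpha\in\w^\w$ ($\alpha<\kappa$) be the Cohen reals it adds, and put $V_S=V[G\cap\PP_S]$. Subsets of $\kappa$ used as subscripts always belong to $V$. Unless we say otherwise, we work in $V[G]$.

We use two standard facts without further comment. If $R\sub S$, then every real of $V_S$ lies in $V_{R\cup J}$ for some countable $J\sub S\setminus R$, hence in a generic extension of $V_R$ by a countable poset. Also, $V_S$ and $V_T$ are mutually generic over $V_{S\cap T}$, so a real belonging to both lies in $V_{S\cap T}$.

``Almost all'' means all but finitely many. Write $\B=\pwf$. Let $\D$ be the Boolean algebra of sequences $X=\langle X_n:n\in\w\rangle$ of subsets of $\w$, two sequences being identified when they agree for almost all $n$. We use the same letter for an equivalence class and a representative of it. Let $\B_S$ and $\D_S$ be the subalgebras of classes having a representative in $V_S$.

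For $f,g\in\w^\w$ and $X\in\D$, define the following members of $\B$:
\begin{gather*}
[f=g]=\{n:f(n)=g(n)\},\qquad f^*X=\{n:f(n)\in X_n\},\\
\supp(X)=\{n:X_n\neq\emptyset\}.
\end{gather*}
The map $f^*:\D\to\B$ is a homomorphism. For $A\in\B$, let $\overline A\in\D$ be the sequence whose $n$th term is $\w$ if $n\in A$ and $\emptyset$ otherwise. Then $f^*\overline A=A$.

By a \emph{sequence of maps} we mean a sequence $t=\langle t_n:n\in\w\rangle$ of functions $\w\to\w$. Define $tf\in\w^\w$ and $t^{-1}X\in\D$ by
$$(tf)(n)=t_n(f(n)),\qquad (t^{-1}X)_n=t_n^{-1}[X_n].$$
Then $(tf)^*X=f^*(t^{-1}X)$. We reserve the letter $s$ for the sequence of maps with $s_n(k)=k+1$ for all $n$ and $k$.

If $\alpha\notin S$ and $X\in\D_S$ is nonzero, then by genericity $c_\alpha(n)\in X_n$ for infinitely many $n$. So for $\alpha\notin S$ we have:
\begin{itemize}
\item[$(*)$] $c_\alpha^*$ is injective on $\D_S$. In particular, if $f\in\w^\w\cap V_S$, then $[f=c_\alpha]$ meets every nonzero member of $\B_S$.
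\end{itemize}

\begin{theorem}\label{thm:iso}
In $V[G]$, the algebras $\B$ and $\D$ are isomorphic.
\end{theorem}

\begin{proof}
Let $W=V_{\kappa\setminus\{0\}}$, so that $V[G]=W[c_0]$. In $W$, let $\mathbb C$ and $\mathbb C'$ be the regular open algebras of $\w^\w$ and $\w^\w\times\w$, and form their countable powers. The real $c_0$ determines a $W$-generic ultrafilter $H$ on $\mathbb C$. Evaluation gives homomorphisms
\begin{align*}
\mathbb C^\w\to\B, &\qquad \langle u_n\rangle_n\mapsto\{n:u_n\in H\},\\
(\mathbb C')^\w\to\D, &\qquad \langle U_n\rangle_n\mapsto\big\langle\{k:U_n^k\in H\}\big\rangle_n,
\end{align*}
where $U^k=\{x:(x,k)\in U\}$. Both are onto, because every real of $W[c_0]$ has a name in $W$.

For $\nu\in\w^{<\w}$, let $N_\nu$ be the basic open set of extensions of $\nu$. By the forcing theorem, $\langle u_n\rangle_n$ is in the kernel of the first map if and only if there is $\nu\sub c_0$ such that $u_n\cap N_\nu=\emptyset$ for almost all $n$. Likewise, $\langle U_n\rangle_n$ is in the kernel of the second if and only if there is $\nu\sub c_0$ such that $U_n\cap(N_\nu\times\w)=\emptyset$ for almost all $n$.

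Let $h_n:\w^\w\to\w^\w\times\w$ be the homeomorphism $x\mapsto(x',x(n))$, where $x'$ is obtained from $x$ by deleting the entry $x(n)$. Then $h_n[N_\nu]=N_\nu\times\w$ whenever $n\geq|\nu|$. Therefore $\langle u_n\rangle_n\mapsto\langle h_n[u_n]\rangle_n$ is an isomorphism $\mathbb C^\w\to(\mathbb C')^\w$ carrying the first kernel onto the second.
\end{proof}

The next lemma is a form of the familiar fact that the ground model reals remain nonmeager in a Cohen extension.

\begin{lemma}\label{lem:split}
Let $R\sub S$, and let $\mathcal E\in V_S$ be a countable family of infinite partial functions from $\w$ to $[\w]^2$. There is a sequence $Y\in V_R$ of subsets of $\w$ such that, for each $e\in\mathcal E$, we have $|Y_n\cap e(n)|=1$ for infinitely many $n\in\mathrm{dom}(e)$.
\end{lemma}

\begin{proof}
We may assume $\mathcal E\neq\emptyset$. In $V_R$, fix a countable poset and names $\dot e_i$ ($i\in\w$) for the members of $\mathcal E$, each forced to be an infinite partial function from $\w$ to $[\w]^2$. List in type $\w$ all triples $(i,m,p)$ with $i,m\in\w$ and $p$ a condition. For each in turn, choose an unused $n\geq m$, distinct $k$ and $l$, and $q\leq p$ forcing $\dot e_i(n)=\{k,l\}$, and put $Y_n=\{k\}$. Put $Y_n=\emptyset$ for all $n$ that are never used. The conclusion follows by genericity.
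\end{proof}

\begin{lemma}\label{lem:factor}
Let $R\sub S$, let $F\in\B$, and let $x,y\in\w^\w$. Suppose that for every $Y\in\D_R$ there is $Y'\in\D_S$ with
$$F\wedge y^*Y=F\wedge x^*Y'.$$
Then $F\leq[y=tx]$ for some sequence of maps $t\in V_S$.
\end{lemma}

\begin{proof}
Take a countable poset $\QQ$ and a $V_S$-generic $H\sub\QQ$ such that $F,x,y\in V_S[H]$, and fix names for these objects. Working in $V_S$, for $q\in\QQ$ and $n\in\w$ let
$$\rho^q_n=\{(l,k):\text{some }r\leq q\text{ forces }n\in\dot F,\ \dot x(n)=l\text{ and }\dot y(n)=k\}.$$
Call $q$ \emph{bad} if $\rho^q_n$ fails to be a function for infinitely many $n$. For a bad $q$ and each such $n$, choose $(l,k),(l,k')\in\rho^q_n$ with $k\neq k'$, and put $e_q(n)=\{k,k'\}$.

Apply Lemma~\ref{lem:split} to $\{e_q:q\text{ is bad}\}$ to get $Y\in V_R$, and take $Y'\in V_S$ as in the hypothesis. There are $q\in H$ and $m\in\w$ such that $q$ forces
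$$\forall n\in\dot F\setminus m\quad\big(\dot y(n)\in Y_n\Leftrightarrow\dot x(n)\in Y'_n\big).$$
Thus for $n\geq m$ and $(l,k)\in\rho^q_n$, we have $k\in Y_n$ if and only if $l\in Y'_n$. By the choice of $Y$, this $q$ is not bad. In $V_S$, choose $t$ so that $t_n\supseteq\rho^q_n$ for almost all $n$. As $(x(n),y(n))\in\rho^q_n$ for every $n\in F$, this $t$ is as required.
\end{proof}

\section{Lifting the automorphisms}

Fix an automorphism $\phi$ of $\B$ in $V[G]$. Call a set $S\sub\kappa$ from $V$ \emph{closed} if $\phi[\B_S]=\B_S$. Since $\B_S\cap\B_T=\B_{S\cap T}$, the intersection of two closed sets is closed.

Write $0^*X=\{n:0\in X_n\}$. If $R$ is closed, a \emph{lift on $R$} is an automorphism $\psi$ of $\D_R$ such that
$$0^*\psi(X)=\phi(0^*X)\qquad\text{and}\qquad\psi(s^{-1}X)=s^{-1}\psi(X)$$
for all $X\in\D_R$. We do not require that $\psi\in V_R$. An ordinal $\gamma\in\kappa\setminus R$ \emph{witnesses} the lift $\psi$ if there is some $x\in\w^\w$ such that
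$$\phi(c_\gamma^*X)=x^*\psi(X)\qquad\text{for all }X\in\D_R.$$

\begin{theorem}\label{thm:lift}
If $\kappa\geq\cont^{++}$ in $V$, then there is a lift on $\kappa$.
\end{theorem}

The proof uses three lemmas. The first shows that $\phi$ carries sets defined by an equation to sets of the same kind, the second produces partial lifts, and the third shows that they agree.

\begin{lemma}\label{lem:equation}
Let $S$ and $T$ be closed sets whose intersection is uncountable, and let $b\in\w^\w\cap V_S$ and $c\in\w^\w\cap V_T$. Then there are $f\in\w^\w\cap V_S$ and $g\in\w^\w\cap V_T$ with $\phi([b=c])=[f=g]$.
\end{lemma}

\begin{proof}
Let $R=S\cap T$ and $F=\phi([b=c])$. For $\alpha\in R$, let
$$P_\alpha=\phi([c_\alpha=b])\in\B_S,\qquad Q_\alpha=\phi([c_\alpha=c])\in\B_T.$$
Because equality is transitive,
\begin{equation}\label{eq:triangle}
P_\alpha\wedge Q_\alpha=P_\alpha\wedge F=Q_\alpha\wedge F.
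\end{equation}
Also, every nonzero $Z\in\B$ meets $P_\alpha$ for all but countably many $\alpha\in R$. Indeed, $b$ and a representative of $\phi^{-1}(Z)$ lie in $V_L$ for some countable $L$, and $(*)$ applies to each $\alpha\notin L$.

We now regard $V_R$ as the ground model. Let $\A$ be the Boolean completion of $\PP_{\kappa\setminus R}$ in $V_R$, and let $H$ be the generic ultrafilter on $\A$ given by $G$. For $L\sub\kappa\setminus R$, let $\A_L$ be the complete subalgebra generated by $\PP_L$. Write each condition $q$ as $q^1\wedge q^2\wedge q^3$, according to the partition of $\kappa\setminus R$ into $S\setminus R$, $T\setminus R$ and $\kappa\setminus(S\cup T)$.

Choose a countable $J\sub\kappa\setminus R$ and names such that
$$F_n=\|n\in\dot F\|\in\A_J,\quad P_{\alpha,n}=\|n\in\dot P_\alpha\|\in\A_{S\setminus R},\quad Q_{\alpha,n}=\|n\in\dot Q_\alpha\|\in\A_{T\setminus R}.$$
By \eqref{eq:triangle}, for each $\alpha\in R$ there are a condition $p_\alpha\in H$ and $m_\alpha\in\w$ such that, for all $n\geq m_\alpha$,
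\begin{equation}\label{eq:forced}
p_\alpha\wedge P_{\alpha,n}\wedge Q_{\alpha,n}=p_\alpha\wedge P_{\alpha,n}\wedge F_n=p_\alpha\wedge Q_{\alpha,n}\wedge F_n.
\end{equation}
As $R$ is uncountable in $V[G]$ and $\PP_J$ is countable, there are $m\in\w$, $p\in\PP_J$, and an uncountable $I\sub R$ in $V[G]$ such that $m_\alpha=m$ and $p_\alpha\rest(J\times\w)=p$ for all $\alpha\in I$. Note that $p\in H$.

Call a pair $(u,v)\in\A_{S\setminus R}\times\A_{T\setminus R}$ an \emph{$n$-box} if $0<u\leq p^1$, $0<v\leq p^2$, and
\begin{equation}\label{eq:box}
p\wedge u\wedge v=p\wedge u\wedge F_n=p\wedge v\wedge F_n.
\end{equation}
This definition is made in $V_R$. Suppose $(u,v)$ and $(u',v')$ are $n$-boxes and $w=u\wedge u'\neq0$. Then
$$p^3\wedge w\wedge v=p\wedge w\wedge F_n=p^3\wedge w\wedge v'.$$
Since $p^3\wedge w$ is nonzero and is independent of $\A_{T\setminus R}$, it follows that $v=v'$. Symmetrically, $v\wedge v'\neq0$ implies $u=u'$. Hence distinct $n$-boxes have disjoint first coordinates and disjoint second coordinates. By the ccc, we may list the $n$-boxes without repetition as $(u_{n,k},v_{n,k})$, where $k$ ranges over a subset of $\w$. Do this in $V_R$, simultaneously for all $n$.

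Let $f(n)=k+2$ if $u_{n,k}\in H$, and $f(n)=0$ if there is no such $k$. Let $g(n)=k+2$ if $v_{n,k}\in H$, and $g(n)=1$ if there is no such $k$. Then $f\in V_S$ and $g\in V_T$, and $f(n)=g(n)$ if and only if $u\wedge v\in H$ for some $n$-box $(u,v)$. By \eqref{eq:box}, $[f=g]\leq F$.

For the reverse inequality, let $\pi:\A\to\A_J$ send each element to the least member of $\A_J$ above it. This map preserves arbitrary joins and sends a condition $q$ to $q\rest(J\times\w)$. Consequently $\pi[\A_L]\sub\A_L$ for all $L$, and $\pi(x\wedge y)=\pi(x)\wedge\pi(y)$ whenever $x\in\A_L$ and $y\in\A_{L'}$ with $L\cap L'=\emptyset$. Also $\pi(x\wedge y)=\pi(x)\wedge y$ whenever $y\in\A_J$.

Let $\alpha\in I$, and let $n\geq m$ belong to $F\cap P_\alpha$. Put
$$u=\pi(p_\alpha^1\wedge P_{\alpha,n})\leq p^1,\qquad v=\pi(p_\alpha^2\wedge Q_{\alpha,n})\leq p^2.$$
Applying $\pi$ to \eqref{eq:forced} gives \eqref{eq:box}. The middle term of \eqref{eq:box} belongs to $H$, so $u\wedge v\in H$. Thus $(u,v)$ is an $n$-box, and $f(n)=g(n)$.

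We have shown that $F-[f=g]$ is disjoint in $\B$ from $P_\alpha$ for all $\alpha\in I$. Since $I$ is uncountable, $F-[f=g]=0$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $S$ and $T$ be closed sets such that $R=S\cap T$ is uncountable, and let $\beta\in S\setminus T$ and $\gamma\in T\setminus S$. Then there is a lift on $R$ that is witnessed by both $\beta$ and $\gamma$.
\end{lemma}

\begin{proof}
Write $b=c_\beta$ and $c=c_\gamma$, and take $f\in V_S$ and $g\in V_T$ from Lemma~\ref{lem:equation}. By $(*)$, $[b=c]$ meets every nonzero member of $\B_S\cup\B_T$. As $S$ and $T$ are closed, so does its image $[f=g]$. The first claim therefore applies to both $(b,c)$ and $(f,g)$.

\begin{claim}\label{cl:descent}
Let $x\in\w^\w\cap V_S$ and $y\in\w^\w\cap V_T$, and suppose that $E=[x=y]$ meets every nonzero member of $\B_S\cup\B_T$. Then
$$\{(A,B)\in\B_S\times\B_T:A\wedge E=B\wedge E\}=\{(x^*Y,y^*Y):Y\in\D_R\}.$$
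In any such pair, $A=0$ if and only if $B=0$.
\end{claim}

\begin{proof}[Proof of claim]
The inclusion $\supseteq$ and the last sentence are immediate. Let $(A,B)$ belong to the left side. Over $V_R$, choose $\PP_{S\setminus R}$-names for $x,A$ and $\PP_{T\setminus R}$-names for $y,B$. There are $m\in\w$ and $(q_1,q_2)$ in the generic filter on $\PP_{S\setminus R}\times\PP_{T\setminus R}$ forcing that, whenever $n\geq m$ and $\dot x(n)=\dot y(n)$, we have $n\in\dot A\Leftrightarrow n\in\dot B$. In $V_R$, define
$$Y_n=\{k:\text{some }r\leq q_2\text{ forces }\dot y(n)=k\text{ and }n\in\dot B\}.$$

Suppose $n\geq m$ and $x(n)=y(n)=k$. If $n\in A$, then $n\in B$, and so $k\in Y_n$. Conversely, suppose some $r\leq q_2$ shows that $k\in Y_n$. Take $q\leq q_1$ in the generic filter that forces $\dot x(n)=k$ and decides whether $n\in\dot A$. Then $(q,r)$ forces $n\in\dot A$, so $n\in A$.

Thus $A\mathbin\triangle x^*Y\in\B_S$ and $B\mathbin\triangle y^*Y\in\B_T$ are both disjoint from $E$. Hence both are $0$.
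\end{proof}

It follows that $\phi$, acting on both coordinates, gives an isomorphism
\begin{equation}\label{eq:pairs}
\{(b^*X,c^*X):X\in\D_R\}\longrightarrow\{(f^*Y,g^*Y):Y\in\D_R\}.
\end{equation}

\begin{claim}\label{cl:kernel}
There is $K\in\D_R$ such that, for all $Y\in\D_R$, we have $f^*Y=0$ if and only if $Y\wedge K=0$.
\end{claim}

\begin{proof}[Proof of claim]
Since $b^*$ is injective on $\D_R$ and $b^*\overline A=A$, for each $X\in\D_R$ there is a least member of $\B_R$ above $b^*X$, namely $\supp(X)$. By \eqref{eq:pairs}, and because $R$ is closed, for each $Y\in\D_R$ there is a least member of $\B_R$ above $f^*Y$.

Take a countable poset $\QQ$ and a $V_R$-generic $H\sub\QQ$ with $f\in V_R[H]$. In $V_R$, for $q\in\QQ$ let
$$K^q_n=\{k:\text{some }r\leq q\text{ forces }\dot f(n)=k\}.$$
These sets decrease as $q$ is extended. For $Y\in\D_R$, we have $f^*Y=0$ if and only if $Y\wedge K^q=0$ for some $q\in H$. Applying this to $Y-\overline A$, we see that for $A\in\B_R$,
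$$f^*Y\leq A\quad\Leftrightarrow\quad\supp(Y\wedge K^q)\leq A\text{ for some }q\in H.$$
As there is a least such $A$, for every $Y\in\D_R$ there is $q\in H$ with
\begin{equation}\label{eq:stable}
\supp(Y\wedge K^r)=\supp(Y\wedge K^q)\quad\text{for all }r\leq q\text{ in }H.
\end{equation}

In $V_R$, consider the countably many pairs $r\leq q$ for which $K^r\neq K^q$ in $\D$. Choose for them pairwise disjoint infinite sets $Z_{q,r}\sub\{n:K^r_n\neq K^q_n\}$. Put $Y_n=K^q_n\setminus K^r_n$ for $n\in Z_{q,r}$, and $Y_n=\emptyset$ for all other $n$. For each of these pairs, $Z_{q,r}$ is contained in $\supp(Y\wedge K^q)$ and disjoint from $\supp(Y\wedge K^r)$. So if $q\in H$ satisfies \eqref{eq:stable} for this $Y$, then $K^r=K^q$ in $\D$ for all $r\leq q$ in $H$. Take $K=K^q$.
\end{proof}

By Claim~\ref{cl:descent}, $f^*$ and $g^*$ have the same kernel on $\D_R$. In particular $f^*K=g^*K=1$. Writing $\D_R\rest K$ for the algebra of members of $\D_R$ below $K$, we obtain from \eqref{eq:pairs} an isomorphism $\chi:\D_R\to\D_R\rest K$ such that
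\begin{equation}\label{eq:chi}
\phi(b^*X)=f^*\chi(X)\qquad\text{and}\qquad\phi(c^*X)=g^*\chi(X).
\end{equation}
Note that $\chi(\overline A)=K\wedge\overline{\phi(A)}$ for $A\in\B_R$.

\begin{claim}\label{cl:successor}
There is a sequence of maps $\sigma\in V_R$ such that
$$\chi(s^{-1}X)=K\wedge\sigma^{-1}\chi(X)\qquad\text{for all }X\in\D_R.$$
\end{claim}

\begin{proof}[Proof of claim]
Let $F=\phi([sb=c])$. By $(*)$, and because $S$ is closed, $F$ meets every nonzero member of $\B_S$. For $X\in\D_R$, the elements $c^*X$ and $b^*(s^{-1}X)$ agree below $[sb=c]$. Applying $\phi$ gives
\begin{equation}\label{eq:succ}
F\wedge g^*\chi(X)=F\wedge f^*\chi(s^{-1}X).
\end{equation}
For each $Y\in\D_R$ there is $X\in\D_R$ with $g^*Y=g^*(Y\wedge K)=g^*\chi(X)$. So Lemma~\ref{lem:factor}, with both of its index sets equal to $R$, gives a sequence of maps $\sigma\in V_R$ such that $F\leq[g=\sigma f]$. Now \eqref{eq:succ} says that $f^*(\sigma^{-1}\chi(X))$ and $f^*\chi(s^{-1}X)$ agree below $F$. Both belong to $\B_S$, so they are equal. Claim~\ref{cl:kernel} finishes the proof.
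\end{proof}

It remains to identify $(K_n,\sigma_n)$ with $\w$ and its successor function. Let $O\in\D_R$ be the constant sequence with value $\{0\}$. The map $A\mapsto O\wedge\overline A$ is a bijection from $\B_R$ onto $\D_R\rest O$. Applying $\chi$, we see that $A\mapsto\chi(O)\wedge\overline A$ is a bijection from $\B_R$ onto $\D_R\rest\chi(O)$. Its injectivity shows that almost all terms of $\chi(O)$ are nonempty, and its surjectivity shows that almost all have at most one element. So there is $o\in\w^\w\cap V_R$ with $\chi(O)=\langle\{o(n)\}:n\in\w\rangle$. Applying $\chi$ and then $o^*$ to the identity $X\wedge O=\overline{0^*X}\wedge O$ yields
\begin{equation}\label{eq:zero}
o^*\chi(X)=\phi(0^*X)\qquad\text{for all }X\in\D_R.
\end{equation}

Claim~\ref{cl:successor} has the following consequences for almost all $n$.
\begin{itemize}
\item[$\circ$] $\sigma_n[K_n]\sub K_n$, because $s^{-1}1=1$.
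\item[$\circ$] $o(n)\notin\sigma_n[K_n]$, because $s^{-1}O=0$.
\item[$\circ$] $\sigma_n$ is injective on $K_n$. Indeed, $X\mapsto s^{-1}X$ maps $\D_R$ onto itself, so every member of $\D_R\rest K$ has the form $K\wedge\sigma^{-1}Y$. If $\sigma_n$ identified two points of $K_n$ for infinitely many $n$, then a sequence in $V_R$ separating these pairs of points would not have this form.
\end{itemize}
Define a sequence of maps $e\in V_R$ by $e_n(0)=o(n)$ and $e_n(k+1)=\sigma_n(e_n(k))$. By the three statements above, $e_n$ is an injection into $K_n$ for almost all $n$. Let $Y=\langle e_n[\w]:n\in\w\rangle$ and $X=\chi^{-1}(Y)$. Since $\chi(O)\leq Y\leq K\wedge\sigma^{-1}Y$, we have $O\leq X\leq s^{-1}X$. This says that almost every $X_n$ contains $0$ and is closed under successor. Hence $X=1$ and $Y=K$, so $e_n$ is a bijection $\w\to K_n$ for almost all $n$.

Therefore $\psi(X)=e^{-1}\chi(X)$ defines an automorphism of $\D_R$. By \eqref{eq:zero},
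$$0^*\psi(X)=o^*\chi(X)=\phi(0^*X).$$
By Claim~\ref{cl:successor} and the definition of $e$,
$$\psi(s^{-1}X)=e^{-1}\sigma^{-1}\chi(X)=s^{-1}e^{-1}\chi(X)=s^{-1}\psi(X).$$
So $\psi$ is a lift on $R$. Finally, as $f^*K=g^*K=1$, there are $f',g'\in\w^\w$ such that $f=ef'$ and $g=eg'$ at almost all $n$. Then \eqref{eq:chi} reads $\phi(b^*X)=(f')^*\psi(X)$ and $\phi(c^*X)=(g')^*\psi(X)$. Thus $\beta$ and $\gamma$ witness $\psi$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $R\sub R'$ be closed sets, and let $\psi$ and $\psi'$ be lifts on $R$ and $R'$ respectively. If some $\gamma\in\kappa\setminus R'$ witnesses both, then $\psi'$ extends $\psi$.
\end{lemma}

\begin{proof}
Choose $y,x\in\w^\w$ such that $\phi\circ c_\gamma^*$ equals $y^*\circ\psi$ on $\D_R$ and equals $x^*\circ\psi'$ on $\D_{R'}$. By $(*)$, $x^*$ is injective on $\D_{R'}$. Let $\delta=\psi'\circ\psi^{-1}:\D_R\to\D_{R'}$. Then $y^*Y=x^*\delta(Y)$ for all $Y\in\D_R$. By Lemma~\ref{lem:factor} with $F=1$, there is a sequence of maps $t\in V_{R'}$ with $[y=tx]=1$. Hence $x^*\delta(Y)=x^*(t^{-1}Y)$, and so $\delta(Y)=t^{-1}Y$ for all $Y\in\D_R$.

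Because $\psi$ and $\psi'$ are lifts, $0^*\delta(Y)=0^*Y$ and $\delta(s^{-1}Y)=s^{-1}\delta(Y)$. So for each $Y\in\D_R$, the following hold for almost all $n$:
$$t_n(0)\in Y_n\Leftrightarrow0\in Y_n,\qquad\forall l\ \big(t_n(l)+1\in Y_n\Leftrightarrow t_n(l+1)\in Y_n\big).$$
If $t_n$ is not the identity, then one of the sets $\{0,t_n(0)\}$ and $\{t_n(l)+1,t_n(l+1)\}$, for $l\in\w$, has two elements. If this happened for infinitely many $n$, then Lemma~\ref{lem:split} would give a $Y\in V_R$ violating the displayed statement. So $t_n$ is the identity for almost all $n$, and $\delta$ is the inclusion map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Work first in $V$, and let $\lambda=\cont$. Fix a name $\dot\phi$ and a condition $p\in G$ forcing that it is an automorphism. To each nice name $\dot A$ for a subset of $\w$, assign nice names that $p$ forces to represent $\dot\phi(\dot A)$ and $\dot\phi^{-1}(\dot A)$. A nice name involves only countably many ordinals of $\kappa$. If $S$ contains the ordinals involved in these two names whenever it contains those involved in $\dot A$, then $S$ is closed. For $\mu\in\{\lambda,\lambda^+\}$ we have $\mu^{\aleph_0}=\mu$. So, closing off in $\w_1$ steps, every subset of $\kappa$ of size at most $\mu$ is contained in a closed set of size $\mu$.

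Let $\mathcal I$ be the family of pairs $(S,T)$ of closed sets such that
$$|S|=\lambda^+,\qquad|T|=\lambda,\qquad T\not\sub S,\qquad\w_1\sub S\cap T.$$
Given sets $S_0,T_0\sub\kappa$ in $V$ with $|S_0|\leq\lambda^+$ and $|T_0|\leq\lambda$, there is $(S,T)\in\mathcal I$ with $S_0\sub S$ and $T_0\sub T$. To see this, choose a closed $S\supseteq S_0\cup\w_1$ of size $\lambda^+$. Since $\kappa\geq\lambda^{++}$, there is $\gamma\in\kappa\setminus S$. Now choose a closed $T\supseteq T_0\cup\w_1\cup\{\gamma\}$ of size $\lambda$. It follows that $\mathcal I$ is directed under coordinatewise inclusion, and that $\D$ is the union of the algebras $\D_{S\cap T}$ for $(S,T)\in\mathcal I$.

Return to $V[G]$. Let $(S,T)\in\mathcal I$, and fix $\gamma\in T\setminus S$. For each $\beta\in S\setminus T$, Lemma~\ref{lem:local} gives a lift on $S\cap T$ witnessed by $\beta$ and $\gamma$. These lifts share the witness $\gamma$, so they coincide by Lemma~\ref{lem:unique}. Thus there is a single lift $\psi_{S,T}$ on $S\cap T$ witnessed by every $\beta\in S\setminus T$.

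Suppose $(S,T),(S',T')\in\mathcal I$, with $S\sub S'$ and $T\sub T'$. As $|S|>|T'|$, there is $\beta\in S\setminus T'$. This $\beta$ witnesses both $\psi_{S,T}$ and $\psi_{S',T'}$, so the second extends the first by Lemma~\ref{lem:unique}. The union of the $\psi_{S,T}$ is therefore a lift on $\kappa$.
\end{proof}

We can now run Anderson's argument \cite{Anderson}. For automorphisms $\eta$ and $\eta'$ of two Boolean algebras, write $\eta\cong\eta'$ if some isomorphism between the algebras conjugates $\eta$ to $\eta'$. Recall that $\B\rest a\cong\B$ for every nonzero $a\in\B$. In particular $\B\times\B\cong\B$.

\begin{proof}[Proof of the main theorem]
As explained in the introduction, it is enough to prove part $(1)$. Work in $V[G]$.

Let $\phi\in\Aut$, and let $\psi$ be a lift of it on $\kappa$, as given by Theorem~\ref{thm:lift}. The map $X\mapsto(0^*X,s^{-1}X)$ is an isomorphism $\D\to\B\times\D$, and the definition of a lift says exactly that it conjugates $\psi$ to $\phi\times\psi$. Using Theorem~\ref{thm:iso} to transfer $\psi$ to $\B$, we conclude:
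\begin{itemize}
\item[$(\dagger)$] For every $\phi\in\Aut$ there is $\psi\in\Aut$ with $\psi\cong\phi\times\psi$.
\end{itemize}

Let $\theta\in\Aut$ be different from the identity. Choose $a_0$ with $a_0\not\leq\theta(a_0)$, and then $a$ with $0<a<a_0-\theta(a_0)$. Then
\begin{equation}\label{eq:move}
a\neq0,\qquad a\wedge\theta(a)=0,\qquad a\vee\theta(a)\neq1.
\end{equation}
Given $\psi\in\Aut$, let $\eta\in\Aut$ act as a copy of $\psi$ below $a$ and as the identity below $1-a$. Decomposing $\B$ according to $a$, $\theta(a)$ and the complement of their join, we see that
$$(\eta\theta\eta^{-1})\,\theta^{-1}=\eta\,(\theta\eta^{-1}\theta^{-1})\cong\psi\times\psi^{-1}\times\id.$$
So any member of $\Aut$ that is $\cong\psi\times\psi^{-1}\times\id$ for some $\psi\in\Aut$ is the product of a conjugate of $\theta$ and a conjugate of $\theta^{-1}$.

Next, suppose that $\zeta\in\Aut$ is the identity below some nonzero element of $\B$. Then $\zeta\cong\phi\times\id\times\id\times\id$ for some $\phi\in\Aut$. Take $\psi$ as in $(\dagger)$. We have
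$$\phi\times\id\times\id\times\id=(\phi\times\psi\times\psi^{-1}\times\id)\circ(\id\times\psi^{-1}\times\psi\times\id),$$
and both factors on the right are $\cong\psi\times\psi^{-1}\times\id$. Hence $\zeta$ is a product of four conjugates of $\theta$ and $\theta^{-1}$.

Finally, let $\phi\in\Aut$ be any automorphism other than the identity, and choose $a$ satisfying \eqref{eq:move} with $\phi$ in place of $\theta$. Let $\tau$ be the involution that agrees with $\phi$ below $a$, with $\phi^{-1}$ below $\phi(a)$, and with the identity below $1-(a\vee\phi(a))$. Then $\tau\phi$ is the identity below $a$, so the previous paragraph applies to both $\tau$ and $\tau\phi$. Therefore $\phi=\tau\,(\tau\phi)$ is a product of eight conjugates of $\theta$ and $\theta^{-1}$.
\end{proof}

Taking $\theta$ to be an involution, we see that in the models of part $(1)$ every automorphism of $\pwf$ is a product of at most eight involutions. This includes the shift induced by $n\mapsto n+1$, which is not a product of trivial involutions because its index is nonzero.

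We end with two questions. Theorem~\ref{thm:iso} needs only one Cohen real, and the hypothesis $\kappa\geq\cont^{++}$ was used only to find enough pairs of incomparable closed sets.

\begin{question}
Is $\Aut$ simple after $\cont^+$ Cohen reals are added to an arbitrary model of $\ZFC$? Does a single Cohen real suffice?
\end{question}

Martin's Axiom fails in the models of part $(1)$.

\begin{question}
Is the simplicity of $\Aut$ consistent with $\mathsf{MA}$ and $\cont>\aleph_2$?
\end{question}

\end{document}
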